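# The General Poisson Wiretap Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a direct-detection optical link, the receiver that collects more light need not have the quieter detector, so the eavesdropper's channel need not be degraded. We determine the secrecy capacity of the continuous-time Poisson wiretap channel for all gains and dark currents, which settles a problem left open by Laourine and Wagner. Two intensity levels always suffice, but in general they are not "off" and "peak". Again for all parameters, we find the exact $\sqrt T$ term of the optimal log code size at blocklength $T$, error probability $\epsilon$ and variational leakage $\delta$, whenever $\epsilon+\delta<1$. We also obtain the secrecy capacity, with a strong converse, for several apertures and detectors under an average power constraint. The codes are explicit. The converse gradually exchanges the eavesdropper's photons for those of the legitimate receiver, and its second-order form uses an isoperimetric inequality for Poisson processes.

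## I. Introduction

Wyner [1] showed that noise can take the place of a secret key when the eavesdropper's channel is a degraded version of the legitimate one. Csiszár and Körner [2] removed this restriction for discrete memoryless channels. There the secrecy capacity is the maximum of $I(V;Y)-I(V;Z)$ over Markov chains $V\to X\to(Y,Z)$.

Direct-detection optical links are modeled by the continuous-time Poisson channel. The transmitter chooses a waveform $X_t\in[0,1]$. The legitimate receiver counts photons at rate $A_yX_t+\lambda_y$, and the eavesdropper at rate $A_zX_t+\lambda_z$. Laourine and Wagner [3] found the secrecy capacity in the degraded case, where $A_y\ge A_z$ and $\lambda_y/A_y\le\lambda_z/A_z$. They left the non-degraded and MIMO channels open.

Han, Endo and Sasaki [4] added an average power constraint and a stronger secrecy criterion in a discretized model. Shende and Wagner [5] extended the formula of [3] to more capable channels, which are those for which the function $K$ below is convex. This appears to be the widest range previously solved, and on–off signaling is optimal throughout it. They also note that it is unclear how to extend Wyner's discretization [6] to the wiretap problem, so [2] cannot simply be quoted.

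We impose no ordering on the receivers. Theorem 1 gives the secrecy capacity for all parameters. Theorem 2 gives the exact second-order term, which to our knowledge is new even for the degraded Poisson channel. Without an eavesdropper this term was found in [7]. For discrete memoryless wiretap channels, Yang, Schaefer and Poor [8] gave second-order bounds, and matching ones in the semi-deterministic case.

The idea of the converse is as follows. Consider an observer who sees a fraction $\theta$ of the legitimate receiver's photons and a fraction $1-\theta$ of the eavesdropper's. Let $W_t$ be its conditional mean estimate of $X_t$, and let $V_t$ be its estimate when it is also told the message. By the relation of Guo, Shamai and Verdú [9], its information about the message has $\theta$-derivative $\int_0^T\mathbb E[K(V_t)-K(W_t)]\,dt$. Jensen's inequality then gives the capacity.

The second-order term is harder, because $V_t$ may depend on the photon noise. We show that for every capacity-achieving sequence of codes, $V_t$ is asymptotically a function of the message and the transmitted waveform alone. A central limit theorem follows.

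Several ingredients come from earlier work.

- The first-order formula is the one suggested by formally applying [2]. The concave envelope in it was computed by Kim, Nachman and El Gamal [10] for the broadcast problem. The sum identity of [5] offers another route to the weak converse.
- The code is a product form of Wyner's code [6], and its leakage is bounded by resolvability arguments as in [11].
- Conditioning on a favorable event follows Tyagi and Watanabe [12]. Zhou [13] also combines near-optimality of posteriors with a Gaussian approximation, for the Wyner–Ziv problem.
- Lemma 8 is a Poisson variant of the Boolean isoperimetric inequalities in [14], [15], proved by Ledoux's semigroup method [16]. Related Poisson inequalities appear in [17].

Section II states the results and Section III proves achievability. Sections IV and V prove the first- and second-order converses. Section VI treats MIMO channels, and Section VII concludes.

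## II. Problem and Result Statement

For $u\in\{y,z\}$ let $A_u>0$ and $\lambda_u\ge0$, and put
$$r_u(x)=A_ux+\lambda_u,\qquad \phi_u=r_u\ln r_u,\qquad K=\phi_y-\phi_z,$$
with $0\ln0=0$. Given a measurable waveform $X:[0,T]\to[0,1]$, the outputs $Y$ and $Z$ are Poisson processes with rates $r_y(X_t)$ and $r_z(X_t)$. Only the two marginal channels matter, so we take $Y$ and $Z$ independent given $X$.

An $(M,T)$ code maps a message $U$, uniform on $\{1,\dots,M\}$, to a random waveform $X$, and decodes from $Y$ with average error probability $P_e$.

**Definition.** As in [3], the *secrecy capacity* $C_s$ is the supremum of the rates $\liminf T^{-1}\ln M$ of codes with $P_e\to0$ and $T^{-1}I(U;Z)\to0$. We write $M^*(T,\epsilon,\delta)$ for the largest $M$ for which some code has $P_e\le\epsilon$ and $\mathrm{TV}(P_{UZ},P_U\times P_Z)\le\delta$, where $\mathrm{TV}(P,Q)=\sup_E|P(E)-Q(E)|$.

Let $\hat K$ be the least concave majorant of $K$ on $[0,1]$, and set
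$$C=\max_{0\le x\le1}\big(\hat K(x)-K(x)\big).$$
We have $K''=n/(r_yr_z)$, where
$$n(x)=A_y^2r_z(x)-A_z^2r_y(x)$$
is affine. Thus $K$ has at most one inflection point. Define
$$J(x,w)=K(x)-K(w)-K'(w)(x-w)=r_y(x)\ln\frac{r_y(x)}{r_y(w)}-r_z(x)\ln\frac{r_z(x)}{r_z(w)}-(A_y-A_z)(x-w).$$
When $n(0)>0$ or $n(1)>0$, define two *levels* $v_0<v_1$ as follows.

| Condition | $v_0$ | $v_1$ |
|---|---|---|
| $n(0)>0>n(1)$ and $J(0,1)<0$ | $0$ | the root of $J(0,v)=0$ in $(0,1)$ |
| $n(0)<0<n(1)$ and $J(1,0)<0$ | the root of $J(1,v)=0$ in $(0,1)$ | $1$ |
| otherwise | $0$ | $1$ |

Let $\ell$ be the affine function that agrees with $K$ at $v_0$ and $v_1$, and let $p\in(v_0,v_1)$ solve $K'(p)=\ell'$.

**Theorem 1.** *Every Poisson wiretap channel has $C_s=C$. This is positive if and only if*
$$A_y^2\lambda_z>A_z^2\lambda_y\quad\text{or}\quad A_y^2(A_z+\lambda_z)>A_z^2(A_y+\lambda_y),\tag{1}$$
*and in that case*
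$$C_s=J(v_0,p)=J(v_1,p).$$
*Every smaller rate is achieved by explicit codes for which $I(U;Z)$ is exponentially small in $T$, whatever the distribution of the message.*

For convex $K$ the levels are $0$ and $1$, and $J(0,p)$ is the formula of [3], [5].

**An eavesdropper without dark current:** The case $\lambda_z=0<\lambda_y$ was singled out in [3]. Here $C_s>0$ exactly when $A_y^2>A_z(A_y+\lambda_y)$. Since $J(1,0)=-\infty$, we then have $v_0>0$, so the optimal code never switches the light off. For $A_y=\lambda_y=3$ and $A_z=1$, the on–off formula gives zero, whereas $v_0\approx0.332$, $p\approx0.740$ and $C_s\approx0.0144$.

For the refined result, assume (1). Let $V$ take the values $v_0,v_1$ with mean $p$, and put
$$\sigma_u^2=\mathbb E\Big[r_u(V)\ln^2\frac{r_u(V)}{r_u(p)}\Big]>0 .$$
With $\Phi$ the standard normal distribution function, define for $\rho\in\mathbb R$
$$f_\rho(x)=\Phi\Big(\frac{\rho-\sigma_y\Phi^{-1}(x)}{\sigma_z}\Big),\qquad f_\rho(0)=1,\quad f_\rho(1)=0 .$$
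Let $\breve f_\rho$ be the greatest convex minorant of $f_\rho$ on $[0,1]$, and set
$$\rho^*(\epsilon,\delta)=\sup\{\rho:\breve f_\rho(\epsilon)<\delta\}.$$

**Theorem 2.** *Let $\epsilon,\delta>0$ and $\epsilon+\delta<1$. If $C_s>0$, then $\rho^*(\epsilon,\delta)$ is finite and*
$$\ln M^*(T,\epsilon,\delta)=TC_s+\rho^*(\epsilon,\delta)\sqrt T+o(\sqrt T).$$
*If $C_s=0$, then $\ln M^*(T,\epsilon,\delta)=o(\sqrt T)$.*

**Small error and leakage:** When $\epsilon$ and $\delta$ are both small enough,
$$\rho^*(\epsilon,\delta)=\sigma_y\Phi^{-1}(\epsilon)+\sigma_z\Phi^{-1}(\delta).$$
To see this, let $x=\Phi^{-1}(\epsilon)<0$, $w=\Phi^{-1}(\delta)<0$ and $\rho=\sigma_yx+\sigma_zw$. The function
$$a\mapsto\frac{\sigma_y\Phi(a/\sigma_y)}{\Phi'(x)}+\frac{\sigma_z\Phi((\rho-a)/\sigma_z)}{\Phi'(w)}$$
has at most two critical points, one of which is a strict local minimum at $a=\sigma_yx$. As $\epsilon,\delta\to0$, its value there tends to zero and its limits at $\pm\infty$ tend to infinity. The minimum is then global. Hence the tangent to $f_\rho$ at $\epsilon$ lies below $f_\rho$, and $\breve f_\rho(\epsilon)=f_\rho(\epsilon)=\delta$.

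The next lemma justifies the definitions above and evaluates $C$. If (1) fails, then $K$ is concave and $C=0$.

**Lemma 1.** *Assume (1). Then $v_0,v_1,p$ are well defined, and $\ell>K$ on $[0,1]\setminus\{v_0,v_1\}$. We have $\hat K=\ell$ on $[v_0,v_1]$ and $\hat K=K$ elsewhere. The only maximizer of $\hat K-K$ is $p$, so $C=\ell(p)-K(p)=J(v_j,p)>0$ for $j=0,1$. If one level lies in $(0,1)$, then $K''<0$ at that level and $K''\in(0,\infty]$ at the other.*

*Proof.* If $n\ge0$ on $[0,1]$, then $K$ is strictly convex and the claims are immediate.

Suppose $n(0)>0>n(1)$. The function $q(v)=J(0,v)$ has $q(0+)=0$ and $q'(v)=vK''(v)$, so it first increases and then decreases. The slope $(K(v)-K(0))/v$ has derivative $q(v)/v^2$ and is therefore uniquely maximized at $v_1$. This gives $\ell>K$ away from the levels.

If $v_1<1$, then $v_1$ lies beyond the inflection point and $\ell$ is tangent to $K$ there. Joining $\ell$ to $K$ at $v_1$ gives a concave function, which must be $\hat K$.

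Finally, $K'-\ell'$ first increases and then decreases, integrates to zero over $[0,v_1]$, and is nonnegative at $v_1$. It thus has exactly one zero in $(0,v_1)$. The case $n(0)<0<n(1)$ follows by the reflection $x\mapsto1-x$. ∎

## III. Achievability of $C_s$ and $\rho^*$

Assume $C>0$, and put $I_u=\mathbb E\phi_u(V)-\phi_u(p)$. Then $I_y-I_z=C$.

**Codewords:** To construct $N$ codewords, partition $[0,T]$ into intervals indexed by the vectors $c\in\{v_0,v_1\}^N$, where interval $c$ has length $T\prod_i\Pr(V=c_i)$. Let $x_i(t)=c_i$ on that interval. If $t$ is uniform on $[0,T]$, then $x_1(t),\dots,x_N(t)$ are independent copies of $V$.

Let $Q_u$ be the law of a Poisson process of constant rate $r_u(p)$. Every codeword has time average $p$, so the likelihood ratio of codeword $i$ against $Q_u$ is
$$\Lambda_i^u=\prod_{\text{arrivals }t}\frac{r_u(x_i(t))}{r_u(p)} .$$
The construction has three properties.

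1. When $x_i$ is sent, $\ln\Lambda_i^u$ is distributed as a compound Poisson variable $\Gamma_u$ with mean $TI_u$ and variance $T\sigma_u^2$.
2. When $x_i$ is sent, every other $\Lambda_k^u$ has conditional mean one given the values of $x_i$ at the arrivals.
3. Under $Q_u$, given the number of arrivals, the $\Lambda_i^u$ are i.i.d. with mean one.

**Encoding:** Each message owns two groups of codewords, of sizes $L_1$ and $L_2$. The encoder picks group $j$ with probability $w_j$ and sends a uniformly chosen member.

**Decoding:** A codeword $i$ in a group of type $j$ passes if $\Lambda_i^y>ML_jT$. If exactly one codeword passes, the decoder outputs its message. Otherwise it outputs $1$.

**Lemma 2.** *This code satisfies*
$$P_e\le\sum_jw_j\Pr\big(\Gamma_y\le\ln(ML_jT)\big)+2/T.\tag{2}$$
*If $P$ is the law of $Z$ when one of any $L$ given codewords is sent uniformly at random, then for $0<s\le1$*
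$$\mathrm{TV}(P,Q_z)\le\Pr\big(\Gamma_z>\ln(L/T)\big)+T^{-1/2},\qquad D(P\|Q_z)\le\frac{\mathbb Ee^{s\Gamma_z}}{sL^s}.\tag{3}$$

*Proof.* By property 2 and Markov's inequality, the expected number of wrong codewords that pass is at most $2/T$. This gives (2).

Let $\bar\Lambda$ be the average of the $L$ ratios $\Lambda_i^z$. Let $\tilde\Lambda$ be the same average after ratios exceeding $L/T$ are replaced by zero. Let $m\le1$ be the $Q_z$-mean of $\tilde\Lambda$ given the number of arrivals. Then
$$\mathrm{TV}(P,Q_z)=\mathbb E_{Q_z}(1-\bar\Lambda)^+\le\mathbb E_{Q_z}(1-m)+\mathbb E_{Q_z}|\tilde\Lambda-m| .$$
The first term equals $\Pr(\Gamma_z>\ln(L/T))$. Each truncated ratio has second moment at most $L/T$, so property 3 bounds the second term by $T^{-1/2}$.

Finally, property 2 and Jensen's inequality give $D(P\|Q_z)=\mathbb E_P\ln\bar\Lambda\le\mathbb E\ln(1+e^{\Gamma_z}/L)$. Now use $\ln(1+x)\le x^s/s$. ∎

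**Theorem 3.** *Every rate below $C$ is achievable as described in Theorem 1. Moreover, $\ln M^*\ge TC+\rho\sqrt T$ for every $\rho<\rho^*$ and all large $T$.*

*Proof.* For the first claim, use one group with $L=\lceil e^{T(I_z+\eta)}\rceil$ and take $M=\lceil e^{T(C-2\eta)}\rceil$. Then $P_e\to0$ by (2). Since $\ln\mathbb Ee^{s\Gamma_z}=T(sI_z+O(s^2))$, a small $s$ in (3) makes $\max_mD(P_{Z|U=m}\|Q_z)$ exponentially small. This maximum bounds $I(U;Z)$ for every message distribution.

For the second claim, we have $\breve f_\rho(\epsilon)<\delta$. A value of the convex minorant is a mixture of two values of $f_\rho$. By continuity there are therefore weights $w_j$ and real numbers $a_j$ with
$$\sum_jw_j\Phi(a_j/\sigma_y)<\epsilon,\qquad\sum_jw_j\Phi\big((\rho-a_j)/\sigma_z\big)<\delta .$$
Take $M=\lceil e^{TC+\rho\sqrt T}\rceil$ and $L_j=\lceil e^{TI_z+(a_j-\rho)\sqrt T}\rceil$. By Lemma 2 and the central limit theorem, these two sums asymptotically bound $P_e$ and $\max_m\mathrm{TV}(P_{Z|U=m},Q_z)$. Applying (3) to all $ML_j$ codewords of type $j$ gives $\mathrm{TV}(P_Z,Q_z)\to0$. The triangle inequality completes the proof. ∎

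## IV. The Converse for the Secrecy Capacity

Let $N$ be a Poisson process with finite intensity measure $\nu$. For a function $F$ of a point configuration $o$, write $\nabla_xF(o)=F(o+x)-F(o)$, where $o+x$ is $o$ with the point $x$ added. We use three standard facts [18, Chs. 4, 18, 19].

- *Mecke's formula:* $\mathbb E\sum_{x\in N}f(x,N-x)=\mathbb E\int f(x,N)\,\nu(dx)$ for $f\ge0$.
- *Poincaré's inequality:* $\operatorname{Var}F(N)\le\mathcal E(F):=\mathbb E\int(\nabla_xF(N))^2\,\nu(dx)$ for integrable $F$.
- *The perturbation formula:* for bounded $F$ and intensity $g\nu$, $\frac d{dg}\mathbb EF(N)=\mathbb E\int\nabla_xF(N)\,\nu(dx)$.

An *observation* $O=(O_k)$ is a finite family of processes which, given $X$, are independent and Poisson with rates $g_kr_k(X_t)$. Here each $r_k$ is a nonnegative affine function and each $g_k\ge0$ is a gain. The *profile* of $O$ is the function $\sum_kg_k\phi_k$, where $\phi_k=r_k\ln r_k$. We write $Y^g$ and $Z^g$ for observations with rates $gr_y$ and $gr_z$.

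Throughout, $U$ is finite valued, $S$ is side information, and $O$ is independent of $(U,S)$ given $X$. We write $\langle\cdot\rangle$ for $T^{-1}\int_0^T\mathbb E[\cdot]\,dt$. The letter $c$ denotes positive constants that do not depend on $T$ or on the law of $(U,S,X)$.

Up to a factor free of $X$, the likelihood of a configuration $o$ is
$$w_o(X)=\prod_{(k,t)\in o}r_k(X_t)\,\exp\Big(-\sum_kg_k\int_0^Tr_k(X_s)\,ds\Big).\tag{4}$$
Conditional means given $O=o$ are always the versions obtained from (4) by Bayes' rule.

**Lemma 3.** *Let $O^0,O^1$ have profiles $\psi_0,\psi_1$, and let the gains of $O^\theta$ interpolate linearly between theirs. With $\psi=\psi_1-\psi_0$,*
$$I(X;O^1|S)-I(X;O^0|S)=T\int_0^1\big\langle\psi(X_t)-\psi(\mathbb E[X_t|S,O^\theta])\big\rangle\,d\theta .$$

*Proof.* Raising $g_k$ by $h$ is equivalent to supplying a further process $O'$ of rate $hr_k(X_t)$, because the superposition is a sufficient statistic. Kabanov's formula [19], applied conditionally on $(S,O)$, states that the added information is
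$$hT\big\langle\phi_k(X_t)-\phi_k(\mathbb E[X_t|S,O,O'|_{[0,t)}])\big\rangle .$$
In particular, $I(X;O|S)$ is Lipschitz in the gains.

Fix $T$ and let $h\to0$. Then $O'$ is empty with probability $1-O(h)$, and in that case it changes the conditional mean by $O(h)$. The right partial derivative in $g_k$ is therefore $T\langle\phi_k(X_t)-\phi_k(\mathbb E[X_t|S,O])\rangle$, as in [9].

This derivative is continuous in the gains, since (4) is continuous in them and the law of $O$ is continuous in total variation. The chain rule gives the result. ∎

**Lemma 4.** *For $\eta>0$, we have $I(U;Y^\eta|S)-I(U;Z^\eta|S)\le\eta TC$.*

*Proof.* Interpolate from $Z^\eta$ to $Y^\eta$, and put $V_t^\theta=\mathbb E[X_t|U,S,O^\theta]$ and $W_t^\theta=\mathbb E[X_t|S,O^\theta]$. Since $I(U;O|S)=I(X;O|S)-I(X;O|U,S)$, Lemma 3 gives
$$I(U;Y^\eta|S)-I(U;Z^\eta|S)=\eta T\int_0^1\langle K(V_t^\theta)-K(W_t^\theta)\rangle\,d\theta.\tag{5}$$
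As $W_t^\theta=\mathbb E[V_t^\theta|S,O^\theta]$, Jensen's inequality yields $\langle K(V_t^\theta)\rangle\le\langle\hat K(V_t^\theta)\rangle\le\langle\hat K(W_t^\theta)\rangle$. Finally, $\hat K-K\le C$. ∎

*Proof of Theorem 1.* Fano's inequality and Lemma 4 give
$$(1-P_e)\ln M\le\ln2+I(U;Z)+TC.$$
Thus $C_s\le C$. Theorem 3 and Lemma 1 supply the rest. ∎

We next turn Lemma 4 into a bound that holds with high probability. Define the information density
$$i(U;O|S)=\ln\frac{\mathbb E[w_o(X)|U,S]}{\mathbb E[w_o(X)|S]}\bigg|_{o=O}.$$

**Lemma 5.** *Let $V_t=\mathbb E[X_t|U,S,O]$, $W_t=\mathbb E[X_t|S,O]$ and $i=i(U;O|S)$. Then*
$$\nabla_{k,t}\,i=\ln\frac{r_k(V_t)}{r_k(W_t)},\qquad\big\langle r_k(X_t)|\nabla_{k,t}\,i|^m\big\rangle\le c\quad(m=2,4),$$
*and $\mathbb E\operatorname{Var}(i|U,S,X)\le cT\sum_kg_k$.*

*Proof.* Adding the point $(k,t)$ multiplies (4) by $r_k(X_t)$, which gives the identity.

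Write $v=r_k(V_t)$, $w=r_k(W_t)$ and $R=\max r_k$. Conditioning on $(U,S,O)$ replaces $r_k(X_t)$ by $v$. Treating $v\le w$ and $v>w$ separately gives $v|\ln(v/w)|^m\le cw+v\ln^m(R/w)$. Since $\mathbb E[v|S,O]=w$,
$$\mathbb E\big[v|\ln(v/w)|^m\,\big|\,S,O\big]\le cw+w\ln^m(R/w),\tag{6}$$
which is bounded. The variance bound is now Poincaré's inequality. ∎

**Lemma 6.** *Let $E\in\sigma(U,S,X)$ have probability $\pi>0$, and let $I'$ denote mutual information under the law conditioned on $E$. Then*
$$\big|I'(U;O|S)-\mathbb E[i(U;O|S)\mid E]\big|\le\ln(1/\pi).\tag{7}$$
*Let $\Delta=i(U;Y^\eta|S)-i(U;Z^\eta|S)$. For every $\sigma$-field $\mathcal G\subset\sigma(U,S,X)$ and all $\gamma,x>0$,*
$$\Pr\big(\mathbb E[\Delta|\mathcal G]>\eta TC+\gamma\big)\le e^{-\gamma/2},\tag{8}$$
$$\Pr\big(\Delta>\eta TC+\gamma+x\big)\le e^{-\gamma/2}+c\eta T/x^2.\tag{9}$$

*Proof.* Let $P'$ be the conditioned law. The difference in (7) equals
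$$D(P'_{O|US}\|P_{O|US}|P')-D(P'_{O|S}\|P_{O|S}|P').$$
Both terms lie between $0$ and $D(P'\|P)=\ln(1/\pi)$.

Conditioning on $E$ does not change the channels. Lemma 4 and (7) therefore give $\mathbb E[\Delta|E]\le\eta TC+2\ln(1/\pi)$. Taking $E$ to be the event in (8) proves (8). For (9), take $\mathcal G=\sigma(U,S,X)$ and use Lemma 5 with Chebyshev's inequality. ∎

**Theorem 4 (Strong converse).** *If $\epsilon+\delta<1$, then $\ln M^*(T,\epsilon,\delta)\le TC+O(\sqrt T)$.*

*Proof.* Every admissible code satisfies
$$\Pr\big(i(U;Y)\le\ln M-\gamma\big)\le\epsilon+e^{-\gamma},\qquad\Pr\big(i(U;Z)>\gamma\big)\le\delta+e^{-\gamma}.\tag{10}$$
The first bound follows by a change of measure, since correct decoding has probability $1/M$ under $P_U\times P_Y$. The second holds because its event has probability at most $e^{-\gamma}$ under $P_U\times P_Z$.

Hence $i(U;Y)-i(U;Z)>\ln M-2\gamma$ with probability at least $1-\epsilon-\delta-2e^{-\gamma}$. Compare this with (9), taking $\eta=1$, $\gamma$ a large constant and $x$ a large multiple of $\sqrt T$. ∎

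Theorems 3 and 4 show that $\rho^*<\infty$. Also $\rho^*>-\infty$, since $f_\rho(\epsilon)\to0$ as $\rho\to-\infty$.

## V. The Converse for the Second-Order Term

Call a sequence of pairs $(U,X)$, indexed by $T\to\infty$, *efficient* if
$$I(U;Y)-I(U;Z)\ge TC-o(T).$$
Here $U$ need not be uniform.

Give every photon an independent uniform label in $[0,1]$. Let $O_\theta=(Y^\theta,Z^{1-\theta})$ consist of the arrival times of the photons of $Y$ with label below $\theta$ and of the photons of $Z$ with label above $\theta$. Put
$$V_t^\theta=\mathbb E[X_t|U,O_\theta],\qquad W_t^\theta=\mathbb E[X_t|O_\theta].$$
In Lemmas 7, 9 and 10 we assume that $C>0$ and that the sequence is efficient.

**Lemma 7.** $\displaystyle\int_0^1\big\langle|W_t^\theta-p|+(\ell-K)(V_t^\theta)\big\rangle\,d\theta\to0.$

*Proof.* By (5), the sum of
$$\int_0^1\langle C-(\hat K-K)(W_t^\theta)\rangle\,d\theta\quad\text{and}\quad\int_0^1\langle\hat K(W_t^\theta)-K(V_t^\theta)\rangle\,d\theta$$
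tends to zero, and both terms are nonnegative. By Lemma 1, the first forces $W_t^\theta\to p$ in measure. The second then gives $\int_0^1\langle K(V_t^\theta)\rangle\,d\theta\to\ell(p)$. Since $\langle V_t^\theta\rangle=\langle W_t^\theta\rangle$, the integral $\int_0^1\langle\ell(V_t^\theta)\rangle\,d\theta$ has the same limit. ∎

Thus $V_t^\theta$ is usually close to one of the two levels. We must show that the photon noise does not decide which one. For this we use the following inequality, proved in Appendix A.

**Lemma 8.** *Let $N$ be a Poisson process with finite intensity measure, and let $F$ take values in $[0,1]$. Suppose that whenever $\nabla_xF(o)\ne0$, at least one of $o$ and $o+x$ belongs to a set $\mathcal S$. Then*
$$\operatorname{Var}F(N)\le3\sqrt{\Pr(N\in\mathcal S)\,\mathcal E(F)}.$$

**Lemma 9.** $\displaystyle\int_0^1\big\langle\operatorname{Var}(V_t^\theta|U,X)\big\rangle\,d\theta\to0.$

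*Proof.* If the levels are $0$ and $1$, this follows from Lemma 7 and $\langle(X_t-V_t^\theta)^2\rangle\le\langle V_t^\theta(1-V_t^\theta)\rangle$.

Otherwise call the levels $\alpha\in\{0,1\}$ and $\beta\in(0,1)$, and put
$$b=|\beta-\alpha|,\qquad d(v)=|v-\alpha|\,(v-\beta)^2 .$$
Fix $\eta\in(0,1/4)$. It suffices to prove the claim for the integral over $[\eta,1-\eta]$. In this proof we write $[\![\cdot]\!]=\int_\eta^{1-\eta}\langle\cdot\rangle\,d\theta$, and constants may depend on $\eta$.

*Step 1: a perturbed path.* Fix a small $\zeta>0$, and let $\xi=\zeta\ln(1/\zeta)$ and $h\in[0,\zeta]$. Let $\tilde O_\theta$ have two components, with rates
$$(1-h)\theta\,(r_y(X_t)+\zeta),\qquad(1-h)(1-\theta)(r_z(X_t)+\zeta).$$
It can be obtained from $O_\theta$ by thinning and adding independent dark counts. Let $\tilde V_t^\theta=\mathbb E[X_t|U,\tilde O_\theta]$.

Travel from $Z$ to $Y$ along the three segments
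$$Z\to\tilde O_\eta\to\tilde O_{1-\eta}\to Y .$$
Let $k_j$ be the change of profile along segment $j$, and let $\ell_j$ be the affine function agreeing with $k_j$ at $\alpha$ and $\beta$. Then $\sum_jk_j=K$ and $\sum_j\ell_j=\ell$. Appendix B shows that, for small $\zeta$,
$$\ell_j-k_j\ge c_1d-c_2\xi^2\quad\text{on }[0,1],\tag{11}$$
with $c_1,c_2>0$ independent of $\zeta$ and $h$.

Apply Lemma 3 with $S=U$ to the three segments and to the direct path. Let $V_t^{j,s}$ be the conditional mean at position $s\in[0,1]$ on segment $j$. All these conditional means have average $\langle X_t\rangle$, so
$$\sum_{j=1}^3\int_0^1\langle(\ell_j-k_j)(V_t^{j,s})\rangle\,ds=\int_0^1\langle(\ell-K)(V_t^\theta)\rangle\,d\theta\to0 .$$
By (11) and Lemma 7, for all large $T$ and all $h\in[0,\zeta]$,
$$[\![d(\tilde V_t^\theta)]\!]\le c\xi^2,\qquad[\![d(V_t^\theta)]\!]\le c\xi^2.\tag{12}$$

Now $v^2$ differs from an affine function by $(v-\alpha)(v-\beta)$, whose absolute value is at most $\sqrt{d(v)}$. Hence $[\![(V_t^\theta)^2]\!]$ and all the numbers $[\![(\tilde V_t^\theta)^2]\!]$, $0\le h\le\zeta$, agree to within $c\xi$. Since $\tilde V_t^\theta=\mathbb E[V_t^\theta|U,\tilde O_\theta]$, it follows that
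$$[\![(V_t^\theta-\tilde V_t^\theta)^2]\!]\le c\xi.\tag{13}$$

*Step 2: an energy bound.* Fix $t$ and $\theta$, write $\tilde V=\tilde V_t^\theta$, and compute $\mathcal E$ conditionally on $(U,X)$. We claim that
$$-(1-h)\frac d{dh}\mathbb E\tilde V^2=\mathbb E\,\mathcal E(\tilde V).\tag{14}$$
Differentiate $\mathbb E\tilde V^2=\mathbb E[2X_t\tilde V-\tilde V^2]$. By (4), the function $o\mapsto\tilde V(o)$ has a bounded derivative in $h$. Its contribution vanishes, because $X_t-\tilde V$ is orthogonal to functions of $(U,\tilde O_\theta)$.

The remaining contribution is given by the perturbation formula. For an added point $x=(u,s)$ and $\tilde V^+=\tilde V(o+x)$,
$$\nabla_x(2X_t\tilde V-\tilde V^2)=2(X_t-\tilde V^+)\nabla_x\tilde V+(\nabla_x\tilde V)^2 .$$
Bayes' rule gives
$$\mathbb E\big[(r_u(X_s)+\zeta)(X_t-\tilde V^+)\,\big|\,U,\tilde O_\theta\big]=0,\tag{15}$$
so the first term drops out. This proves (14).

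Integrate (14) over $h\in[0,\zeta]$ and use the agreement of second moments from Step 1. We find an $h$, fixed from now on, with
$$[\![\mathcal E(\tilde V_t^\theta)]\!]\le c\xi/\zeta.\tag{16}$$

*Step 3: isoperimetry.* Since $\alpha$ is an endpoint, $X_t-\alpha$ has constant sign. By (15), adding one point multiplies $|\tilde V-\alpha|$ by a factor in $[\zeta/R,R/\zeta]$, where $R=1+\max_ur_u(1)$.

Let $F=\chi(|\tilde V-\alpha|)$, where $\chi$ equals $0$ below $b/3$, equals $1$ above $2b/3$, and is linear in between. If adding a point changes $F$, then the configuration with the smaller value of $|\tilde V-\alpha|$ belongs to
$$\mathcal S=\{b\zeta/(3R)\le|\tilde V-\alpha|\le2b/3\}.$$
On $\mathcal S$ we have $d(\tilde V)\ge c\zeta$, so (12) gives $[\![\mathbf 1_{\mathcal S}]\!]\le c\xi^2/\zeta$. Also $\mathcal E(F)\le c\,\mathcal E(\tilde V)$. Lemma 8, the Cauchy–Schwarz inequality and (16) yield
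$$[\![\operatorname{Var}(F|U,X)]\!]\le c\sqrt{\xi^3/\zeta^2}=c\,\zeta^{1/2}\ln^{3/2}(1/\zeta).$$

Finally, $(\tilde V-\alpha-(\beta-\alpha)F)^2\le c\,d(\tilde V)$. Together with (12) and (13), this gives
$$\limsup_{T\to\infty}\,[\![\operatorname{Var}(V_t^\theta|U,X)]\!]\le c\xi+c\,\zeta^{1/2}\ln^{3/2}(1/\zeta).$$
Let $\zeta\to0$. ∎

Call a sequence $\theta=\theta_T$ *good* if the integrands in Lemmas 7 and 9 tend to zero along it. Every fixed subinterval of $[0,1]$ of positive length contains a good sequence.

**Lemma 10.** *Let $\theta$ be good and $i=i(U;O_\theta)$. The Kolmogorov distance between the conditional law of $(i-\mathbb E[i|U,X])/\sqrt T$ given $(U,X)$ and $\mathcal N(0,\theta\sigma_y^2+(1-\theta)\sigma_z^2)$ tends to zero in probability.*

*Proof.* Drop the superscript $\theta$. Let $\bar V_t$ be the level nearest to $\mathbb E[V_t|U,X]$. Goodness gives $\langle|V_t-\bar V_t|\rangle\to0$.

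If $\alpha\in\{0,1\}$ is a level, then $\mathbb E[|X_t-\alpha|\mid U,O_\theta]=|V_t-\alpha|$. Splitting according to whether $|V_t-\alpha|$ is small, we obtain
$$\big\langle|X_t-\alpha|\,\mathbf 1\{\bar V_t=\alpha\}\big\rangle\to0.\tag{17}$$

Let $(g_y,g_z)=(\theta,1-\theta)$. Put $h_u(t)=\ln(r_u(\bar V_t)/r_u(p))$, with $h_u(t)=0$ if $r_u(\bar V_t)=0$. These functions are bounded and determined by $(U,X)$. Define
$$H=\sum_u\int_0^Th_u(t)\big(dO_{\theta,u}(t)-g_ur_u(X_t)\,dt\big).$$
Poincaré's inequality gives
$$\frac1T\,\mathbb E\operatorname{Var}(i-H|U,X)\le\sum_u\Big\langle r_u(X_t)\Big(\ln\frac{r_u(V_t)}{r_u(W_t)}-h_u(t)\Big)^2\Big\rangle.\tag{18}$$
Where $r_u(\bar V_t)>0$, the difference inside the square tends to zero in measure. By (17), the set where $r_u(\bar V_t)=0$ has vanishing mass under the weight $r_u(X_t)$. The fourth-moment bound of Lemma 5 gives uniform integrability. Hence (18) tends to zero.

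It remains to find the conditional variance of $H$. Let $m=T^{-1}\int_0^TX_t\,dt$. An affine function of the total count of $O_\theta$ estimates $m$ with mean square error $O(1/T)$. The same then holds for $\mathbb E[m|O_\theta]$ and $\mathbb E[m|U,O_\theta]$, which are the time averages of $W_t$ and $V_t$. So the time averages of $X_t$ and $\bar V_t$ both tend to $p$ in probability.

Consequently, the fraction of time with $\bar V_t=v_j$ tends to $\Pr(V=v_j)$. Moreover,
$$\frac1T\int_0^T(X_t-\bar V_t)\,\mathbf 1\{\bar V_t=v_j\}\,dt\to0\quad\text{in probability}.$$
This holds at an endpoint level by (17), and at the other level by subtraction. Therefore $T^{-1}\int_0^Tr_u(X_t)h_u(t)^2\,dt\to\sigma_u^2$ in probability.

Given $(U,X)$, the variable $H$ is a compensated Poisson integral with a bounded integrand. The Berry–Esseen theorem for $H$, together with (18), proves the lemma. ∎

**Theorem 5 (Second-order converse).** *Let $\epsilon,\delta>0$ and $\epsilon+\delta<1$. If $C>0$, then $\ln M^*\le TC+\rho^*\sqrt T+o(\sqrt T)$. If $C=0$, then $\ln M^*=o(\sqrt T)$.*

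*Proof.* First let $C>0$. Suppose that admissible codes with $\ln M\ge TC+\rho\sqrt T$ exist along a sequence $T\to\infty$. Put $\gamma=T^{1/4}$ and
$$\epsilon_T=\Pr\big(i(U;Y)\le\ln M-\gamma\mid U,X\big),\qquad\delta_T=\Pr\big(i(U;Z)>\gamma\mid U,X\big).$$
By (10), $\mathbb E\epsilon_T\le\epsilon+o(1)$ and $\mathbb E\delta_T\le\delta+o(1)$.

Extend $f_\rho$ and $\breve f_\rho$ by zero to $[1,\infty)$. We claim that for every $\kappa>0$ the event
$$E=\{\delta_T+\kappa<f_\rho(\epsilon_T+\kappa)\}$$
has vanishing probability. Suppose instead that $\Pr(E)\ge\pi>0$ along a subsequence, and use primes for the law conditioned on $E$.

*Step 1: the conditioned sequence is efficient.* On $E$, both $\epsilon_T$ and $\delta_T$ are below $1-\kappa$. Let $s_y^2$ and $s_z^2$ be the variances of $i(U;Y)$ and $i(U;Z)$ given $(U,X)$. Chebyshev's inequality gives, on $E$,
$$\mathbb E[i(U;Y)-i(U;Z)\mid U,X]\ge\ln M-2\gamma-(s_y+s_z)/\sqrt\kappa .$$
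Lemma 5 gives $\mathbb E's_u\le\sqrt{cT/\pi}$. By (7), $I'(U;Y)-I'(U;Z)\ge TC-O(\sqrt T)$.

Conditioning also changes the information densities very little. Indeed,
$$i'(U;Y)-i(U;Y)=\ln\frac{dP'_{UY}}{dP_{UY}}-\ln\frac{dP'_U}{dP_U}-\ln\frac{dP'_Y}{dP_Y}.$$
Each logarithm is at most $\ln(1/\pi)$, and is below $-x$ with $P'$-probability at most $e^{-x}$. So the difference is bounded in $P'$-probability. The same holds for $Z$.

*Step 2: a common threshold.* Fix a small $\eta>0$. For the conditioned law, choose good sequences $\theta_0\in[\eta,2\eta]$ and $\theta_1\in[1-2\eta,1-\eta]$. Write
$$i'_\theta=i'(U;O_\theta),\qquad\mu_j=\mathbb E'[i'_{\theta_j}|U,X],\qquad N_j=(i'_{\theta_j}-\mu_j)/\sqrt T .$$
For $\theta<\bar\theta$, the chain rule shows that $i'_{\bar\theta}-i'_\theta$ is a variable $\Delta$ as in Lemma 6. Its gain is $\bar\theta-\theta$, and $S$ is the part common to $O_\theta$ and $O_{\bar\theta}$.

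Apply (9) to the two end intervals and (8) to the middle one. With $P'$-probability at least $1-c\sqrt\eta-o(1)$,
$$\begin{aligned}
i'_1-i'_{\theta_1}&\le(1-\theta_1)TC+\gamma+\eta^{1/4}\sqrt T,\\
\mu_1-\mu_0&\le(\theta_1-\theta_0)TC+\gamma,\\
i'_{\theta_0}-i'_0&\le\theta_0TC+\gamma+\eta^{1/4}\sqrt T .
\end{aligned}$$
Define $a=a(U,X)$ by $\mu_0=\theta_0TC+(\rho-a)\sqrt T$. Outside an event $\mathcal B$ with $P'(\mathcal B)\le c\sqrt\eta+o(1)$, we then have
$$\begin{aligned}
i(U;Y)+\gamma&\le TC+\sqrt T\,(\rho-a+N_1+2\eta^{1/4}),\\
i(U;Z)-\gamma&>\sqrt T\,(\rho-a+N_0-2\eta^{1/4}).
\end{aligned}\tag{19}$$
It follows that
$$\begin{aligned}
\epsilon_T&\ge P'(N_1\le a-2\eta^{1/4}\mid U,X)-P'(\mathcal B\mid U,X),\\
\delta_T&\ge P'(N_0\ge a-\rho+2\eta^{1/4}\mid U,X)-P'(\mathcal B\mid U,X).
\end{aligned}$$

By Lemma 10, $N_1$ and $N_0$ are conditionally asymptotically normal, with variances within $O(\eta)$ of $\sigma_y^2$ and $\sigma_z^2$. Take $\eta$ small and then $T$ large, and apply Markov's inequality to $P'(\mathcal B|U,X)$. With positive $P'$-probability,
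$$\epsilon_T+\kappa\ge\Phi(a/\sigma_y),\qquad\delta_T+\kappa\ge\Phi\big((\rho-a)/\sigma_z\big)=f_\rho\big(\Phi(a/\sigma_y)\big).$$
As $f_\rho$ is nonincreasing, this contradicts the definition of $E$. The claim is proved.

*Step 3: averaging.* The claim and Jensen's inequality give $\delta+\kappa\ge\breve f_\rho(\epsilon+\kappa)$. Letting $\kappa\to0$ yields $\breve f_\rho(\epsilon)\le\delta<1-\epsilon$.

A two-point mixture attaining $\breve f_\rho(\epsilon)$ must therefore put positive weight inside $(0,1)$, where $f_\rho$ is strictly increasing in $\rho$. Hence $\breve f_{\rho'}(\epsilon)<\delta$ for every $\rho'<\rho$, and so $\rho\le\rho^*$.

*The case $C=0$.* If $n\equiv0$, the two channels coincide. The eavesdropper can then run the decoder, so $1-\epsilon\le1/M+\delta$ and $M$ is bounded.

Otherwise $K$ is strictly concave. Fix $0<\kappa<1-\epsilon-\delta$ and take $E=\{\epsilon_T<1-\kappa,\ \delta_T<1-\kappa\}$. Its complement has probability at most $(\epsilon+\delta+o(1))/(1-\kappa)$. So Step 1 applies, with $\rho=0$.

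For the conditioned law, (5) gives $\int_0^1\langle K(W_t^\theta)-K(V_t^\theta)\rangle\,d\theta\to0$. Suppressing indices, Jensen's inequality gives
$$\Big\langle K\Big(\frac{V+W}2\Big)-\frac{K(V)+K(W)}2\Big\rangle\le\frac12\langle K(W)-K(V)\rangle .$$
Strict concavity therefore forces $V-W\to0$ in measure. Using (6) where $r_u(W)$ is small, we obtain
$$\int_0^1\big\langle r_u(V)\ln^2\big(r_u(V)/r_u(W)\big)\big\rangle\,d\theta\to0.$$
By Poincaré's inequality, $\theta_0$ and $\theta_1$ can be chosen so that $N_0,N_1\to0$ in probability.

The derivation of (19) still applies. It gives $i(U;Y)-i(U;Z)\le5\eta^{1/4}\sqrt T$ with $P'$-probability at least $1-c\sqrt\eta-o(1)$. Since $Y$ and $Z$ are independent given $(U,X)$, the same difference exceeds $\ln M-2\gamma$ with $P'$-probability at least $\kappa^2$. As $\eta$ is arbitrarily small, $\ln M=o(\sqrt T)$. ∎

Theorems 3 and 5 together prove Theorem 2.

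## VI. MIMO Channels and Average Power

Now let $X_t\in[0,1]^m$. Each receiver has finitely many detectors, which are independent given $X$ and whose rates are nonnegative affine functions of $X_t$. Let $\phi_u$ be the sum of $r\ln r$ over the detectors of receiver $u$. Put $K=\phi_y-\phi_z$, and let $\hat K$ be its least concave majorant on the cube. Every transmitted waveform must satisfy $T^{-1}\int_0^T\|X_t\|_1\,dt\le P$.

**Theorem 6.** *The secrecy capacity of this channel is*
$$C_s(P)=\max\big\{\mathbb E[\hat K(W)-K(W)]:\ W\in[0,1]^m,\ \mathbb E\|W\|_1\le P\big\},$$
*where two values of the random vector $W$ suffice. If $\epsilon,\delta>0$ and $\epsilon+\delta<1$, then $\ln M^*=TC_s(P)+O(\sqrt T)$.*

*Proof.* Lemmas 3 and 5 and the identity (5) use only that the rates are bounded, nonnegative and affine. The proof of Lemma 4 therefore gives
$$I(U;Y)-I(U;Z)\le T\int_0^1\langle(\hat K-K)(W_t^\theta)\rangle\,d\theta\le TC_s(P),$$
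because $\langle\|W_t^\theta\|_1\rangle=\langle\|X_t\|_1\rangle\le P$. Fano's inequality gives the converse. The power constraint survives conditioning on an event, so the proofs of Lemma 6 and Theorem 4 apply with $C_s(P)$ in place of $C$.

For achievability, fix $w\in[0,1]^m$. By Carathéodory's theorem, $\hat K(w)=\mathbb EK(V)$ for some finitely valued $V$ with mean $w$. Build the codewords of Section III from this $V$. Each has time average exactly $w$. Detectors with $r(w)=0$ stay silent and can be ignored. Lemma 2 then holds with likelihood ratios multiplied over the detectors, and the rate $\hat K(w)-K(w)$ is achievable. If that rate is zero, send the constant $w$ instead.

By Lemma 2 and Chebyshev's inequality, any fixed positive error and leakage cost only $O(\sqrt T)$ in $\ln M$. The maximization in the theorem is linear in the law of $W$ and has one moment constraint, so an optimal $W$ takes at most two values. Time sharing the two corresponding codes, with independent messages, completes the proof. ∎

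## VII. Conclusion and Discussion

The secrecy capacity of the Poisson wiretap channel is the largest gap between $K$ and its concave majorant, with no ordering assumption on the receivers. Outside the previously solved range, the transmitter may have to lower its peak or keep its light partly on. For the scalar channel, the same two levels determine the exact second-order term.

Some questions remain open. We have not determined the order of the remainder in Theorem 2. For MIMO channels we obtain the second-order term only as $O(\sqrt T)$, since Lemma 9 relies on there being two optimal levels, one of them an endpoint. Fading with a positive coherence time is also not covered, because the estimates in (5) then depend on the current fading state.
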